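\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{Kol}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp normal approximation for likelihood ratio tests]{Sharp normal approximation for likelihood ratio tests in the Gaussian sequence model under convex constraints}
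\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Gaussian sequence model $Y=\mu+\xi$, consider the log-likelihood ratio statistic for testing $\mu=\mu_0$ against $\mu\in K$, with $K$ closed and convex. Han, Sen and Shen bounded its distance to normality under the null in terms of the risk of the least squares estimator. We show that the total variation distance is at most $5/\sigma$, where $\sigma$ is the standard deviation of the statistic, for every $K$ and under the null as well as every alternative. This bound is always smaller than theirs, and it can tend to zero while theirs diverges. We further show that the distance is at most four times the skewness, and that a matching lower bound holds up to a logarithmic factor when $\sigma$ is bounded away from zero. In that regime, vanishing skewness is necessary and sufficient for asymptotic normality. As applications we obtain a power formula with no regularity condition on the alternative, and the exact rate $n^{-1/(4k+6)}$ in $k$-monotone regression, which settles two conjectures of Han, Sen and Shen.
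\end{abstract}

\maketitle

\section{Introduction}

\subsection{The likelihood ratio test}
Suppose we observe $Y=\mu+\xi$, where $\xi$ is a standard Gaussian vector in $\R^n$. Given a closed convex set $K\subset\R^n$ with more than one point and $\mu_0\in K$, we wish to test
\[
H_0:\mu=\mu_0\qquad\text{versus}\qquad H_1:\mu\in K .
\]
Let $\Pi_K$ be the metric projection onto $K$, so that $\hat\mu=\Pi_K(Y)$ is the least squares estimator. The likelihood ratio test (LRT) is based on $T(Y)$, where
\begin{equation}\label{eq:T}
T(y)=\|y-\mu_0\|^2-\|y-\Pi_K(y)\|^2=\sup_{\nu\in K}\big\{2\ip{y-\mu_0}{\nu-\mu_0}-\|\nu-\mu_0\|^2\big\}.
\end{equation}
For $\mu\in\R^n$, write
\begin{gather*}
m_\mu=\E_\mu T(Y),\qquad \sigma_\mu^2=\var_\mu T(Y),\qquad W_\mu=\frac{T(\mu+\xi)-m_\mu}{\sigma_\mu},\\
\gamma_\mu=\E W_\mu^3,\qquad \bar J_\mu=\E J_{\Pi_K}(\mu+\xi),\qquad R=\E_{\mu_0}\|\hat\mu-\mu_0\|^2 .
\end{gather*}
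Here $J_{\Pi_K}$ is the Jacobian of $\Pi_K$. With $Z\sim\mathcal N(0,1)$, the main theorem of Han, Sen and Shen \cite[Theorem 3.1]{HSS} states that
\begin{equation}\label{eq:HSS}
\dtv(W_{\mu_0},Z)\le \mathcal B:=\frac{8\sqrt R}{2\|\E_{\mu_0}\hat\mu-\mu_0\|^2+\|\bar J_{\mu_0}\|_F^2}.
\end{equation}
In their examples the denominator is of order $R$, and they suggest that $\mathcal B$ should be thought of as $R^{-1/2}$. This leaves open which quantity governs the normal approximation for a general $K$, when the rate is sharp, and what happens under alternatives far from $\mu_0$.

\subsection{Normal approximation and power characterization}

\subsubsection{Normal approximation}
Our first result (Theorem \ref{thm:main}) is that, for all $K$, $\mu_0$ and $\mu$,
\begin{equation}\label{eq:intro1}
\dtv(W_\mu,Z)\le 5/\sigma_\mu .
\end{equation}
So a diverging variance suffices for the central limit theorem. One always has $5/\sigma_{\mu_0}\le\frac58\mathcal B$, and the left side can tend to zero while $\mathcal B\to\infty$. A diverging risk, by contrast, does not imply the central limit theorem. The bound \eqref{eq:intro1} also holds when the null hypothesis is an arbitrary closed convex set.

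\subsubsection{The exact rate}
Our second result (Theorem \ref{thm:skew}) locates the distance for each individual problem. If $\sigma_\mu\ge1$, then
\[
\frac{c\,\gamma_\mu}{\log^3\big(20/(\sigma_\mu\gamma_\mu)\big)}\le\dk(W_\mu,Z)\le\dtv(W_\mu,Z)\le4\gamma_\mu ,
\qquad
\frac{2\tr(\bar J_\mu^3)}{\sigma_\mu^3}\le\gamma_\mu\le\frac6{\sigma_\mu}.
\]
Only the first inequality uses $\sigma_\mu\ge1$. The logarithm is bounded when $\gamma_\mu\asymp1/\sigma_\mu$, and then both distances have order exactly $1/\sigma_\mu$.

\subsubsection{Power characterization}
Since these results hold under alternatives, they give the power of the LRT directly (Corollary \ref{cor:power}). The condition $\|\mu-\mu_0\|\ll|m_\mu-m_{\mu_0}|\vee\sigma_{\mu_0}$ of \cite[Theorem 3.2]{HSS} is not needed.

\subsection{Examples}
For every convex cone with statistical dimension $\delta_K\ge1$, we show that the distance to normality at $\mu=\mu_0=0$ has order exactly $\delta_K^{-1/2}$. For a regular signal in $k$-monotone regression we show that it has order exactly $n^{-1/(4k+6)}$, and we determine the local power. Two conjectures are made in \cite[Section 4.3]{HSS}: that the rate $n^{-1/6}$ in isotonic regression ($k=0$) is optimal, and that the isotonic results have analogues for all $k$. Theorem \ref{thm:kmono} proves both.

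\subsection{Related literature}
The bound \eqref{eq:HSS} extends a result for cones due to Goldstein, Nourdin and Peccati \cite{GNP}. Both rest on Chatterjee's second-order Poincar\'e inequality \cite{Cha09}; see \cite{NPR,Vid} for later versions. These inequalities involve moments of the gradient, which is how $R$ enters \eqref{eq:HSS}. They therefore lose accuracy under superconcentration \cite{Cha14}. We use the same Stein kernel, but bound its variance without reference to the size of the gradient. Kabluchko \cite{Kab} recently proved that the intrinsic volume random variable of a cone is asymptotically normal if and only if its variance diverges. That criterion is similar in spirit to \eqref{eq:intro1}, but it concerns a different random variable, and only cones.

By Ehrhard's inequality \cite{Ehr}, a convex function of $\xi$ has the law of a convex increasing function of $Z$. We take this device from work on deviation inequalities \cite{PV,Val,FMP}. Nonnegativity of the skewness of such variables is known: it follows from van Zwet's ordering \cite{vZ}, or from Chen's convexity theorem \cite{Chen}. Exact rates in terms of cumulants are known on a fixed Wiener chaos \cite{NP15,NV}. To our knowledge, the two general inequalities behind our results, Propositions \ref{prop:poincare} and \ref{prop:third}, are new.

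\subsection{Organization}
Section \ref{sec:prelim} collects standard tools. The general results are stated in Section \ref{sec:theory} and applied in Section \ref{sec:ex}. Sections \ref{sec:pf1} and \ref{sec:pf2} contain the proofs.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{L^p}$ for the $L^p$ norm of a random variable. The total variation and Kolmogorov distances are $\dtv$ and $\dk$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Constants $c,C$ are positive, may change from line to line, and are absolute unless stated otherwise. Functions inside an expectation are evaluated at $\xi$ when no argument is shown.

\section{Preliminaries: metric projection and Gaussian calculus}\label{sec:prelim}

The maps $\Pi_K$ and $y\mapsto y-\Pi_K(y)$ are $1$-Lipschitz, and $\ip{y-\Pi_K(y)}{\nu-\Pi_K(y)}\le0$ for all $\nu\in K$. The convex function $\dist^2(\cdot,K)$ has gradient $2(y-\Pi_K(y))$. Almost everywhere, $J_{\Pi_K}$ is symmetric with $0\preceq J_{\Pi_K}\preceq I$. Hence
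\[
T_{K_0,K}=\dist^2(\cdot,K_0)-\dist^2(\cdot,K)
\]
has the $2$-Lipschitz gradient $2(\Pi_K-\Pi_{K_0})$, for any nonempty closed convex $K_0$. The statistic $T=T_{\{\mu_0\},K}$ is moreover convex, with Hessian $2J_{\Pi_K}$. We will use
\begin{equation}\label{eq:varbounds}
4\|\E_{\mu_0}\hat\mu-\mu_0\|^2+2\|\bar J_{\mu_0}\|_F^2\le\sigma_{\mu_0}^2\le4R .
\end{equation}
The lower bound is in the proof of \cite[Theorem 3.1]{HSS}, and the upper bound is the Poincar\'e inequality.

Call a map \emph{admissible} if it is locally Lipschitz and both it and its derivative have polynomial growth. For an admissible vector field $X$, set
\[
\partial^*X(x)=\ip{x}{X(x)}-\dv X(x),\qquad \|X\|_{1,2}^2=\E\|X\|^2+\E\|J_X\|_F^2 .
\]
Gaussian integration by parts gives, for admissible $F$ (see \cite{Ste,BZ}),
\begin{equation}\label{eq:ibp}
\E\ip{\nabla F}{X}=\cov(F,\partial^*X),\qquad \E(\partial^*X)^2=\E\|X\|^2+\E\tr(J_X^2)\le\|X\|_{1,2}^2 .
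\end{equation}
Equality holds in the last step if $J_X$ is symmetric. Define
\[
Q_sf(x)=\E f\big(sx+\sqrt{1-s^2}\,\xi\big),\qquad U_F=\int_0^1Q_s\nabla F\dd s,\qquad \Gamma_F=\ip{\nabla F}{U_F}.
\]
The Gaussian covariance identity (see \cite[Section 2.9]{NP12}) states that, for admissible $F$ and $G$,
\begin{equation}\label{eq:cov}
\cov(F,G)=\E\ip{U_F}{\nabla G}.
\end{equation}
If $F$ is a polynomial or has a Lipschitz gradient, then $U_F$ is admissible with symmetric Jacobian. In that case \eqref{eq:ibp} and \eqref{eq:cov} give $\partial^*U_F=F-\E F$, and so
\begin{equation}\label{eq:iso}
\|U_F\|_{1,2}^2=\var F .
\end{equation}

The next lemma is the usual form of Stein's method in this setting \cite{Cha09,NP12}. We include the proof to fix the constants.

\begin{lemma}\label{lem:stein}
Let $F$ be admissible with $\sigma^2=\var F>0$. Put $W=(F-\E F)/\sigma$ and $\tau=\Gamma_F/\sigma^2$. Then $\E\tau=1$, and
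\begin{equation}\label{eq:kernel}
\E[Wf(W)]=\E[\tau f'(W)]
\end{equation}
for every admissible $f:\R\to\R$. Moreover, for all $x\in\R$,
\[
\dtv(W,Z)\le\E|\tau-1|,\qquad |\Prob(W\le x)-\Phi(x)|\le\frac{C\|\tau-1\|_{L^2}}{1+|x|}.
\]
\end{lemma}

\begin{proof}
Identity \eqref{eq:kernel} is \eqref{eq:cov} with $G=f(W)$. Any version of $f'$ may be used, because $\nabla F=0$ a.e.\ on the preimage of a null set. Taking $f(w)=w$ gives $\E\tau=1$.

For a Borel function $h$ with values in $[0,1]$, let $f$ be the bounded solution of $f'(w)-wf(w)=h(w)-\E h(Z)$. Then $\E h(W)-\E h(Z)=\E[(1-\tau)f'(W)]$. For $w\ge0$,
\[
f'(w)=h(w)-(1-\theta)\E h(Z)-\theta\,\E[h(Z)\mid Z>w],\qquad\theta=\frac{w(1-\Phi(w))}{\varphi(w)}\in[0,1],
\]
and a symmetric formula holds for $w<0$. So $|f'|\le1$, which gives the first bound, and the second for $|x|\le1$.

Now let $h=\mathbf 1_{(-\infty,x]}$ with $x\ge1$. For $w\le x/2$ we have $|f'(w)|=(1-\Phi(x))\,|1+w\Phi(w)/\varphi(w)|\le C/x$. Also $\Prob(W>x/2)\le4/x^2$. Thus $\|f'(W)\|_{L^2}\le C/x$, and Cauchy--Schwarz gives the second bound. The case $x\le-1$ is symmetric.
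\end{proof}

\section{Theory}\label{sec:theory}

\subsection{Normal approximation for $T(Y)$}

\begin{theorem}\label{thm:main}
Let $K_0,K\subset\R^n$ be nonempty closed convex sets and let $\mu\in\R^n$. Let $m$ and $\sigma^2>0$ be the mean and variance of $T_{K_0,K}(Y)$ under $\mu$. Then
\[
\dtv\Big(\frac{T_{K_0,K}(Y)-m}{\sigma},Z\Big)\le\frac5\sigma ,
\]
and for all $t\in\R$,
\begin{equation}\label{eq:nonunif}
\Big|\Prob_\mu\big(T_{K_0,K}(Y)\le t\big)-\Phi\Big(\frac{t-m}\sigma\Big)\Big|\le\frac{C}{\sigma+|t-m|}.
\end{equation}
\end{theorem}

\begin{remark}
Take $K_0=\{\mu_0\}$ and $\mu=\mu_0$. By \eqref{eq:varbounds},
\begin{equation}\label{eq:compare}
\mathcal B\ge\frac{16\sqrt R}{\sigma_{\mu_0}^2}\ge\frac8{\sigma_{\mu_0}} .
\end{equation}
So Theorem \ref{thm:main} improves \eqref{eq:HSS} for every pair $(\mu_0,K)$. It also improves the intermediate bound $16\sqrt R/\sigma_{\mu_0}^2$ of \cite[Proposition 5.1]{HSS}. By \eqref{eq:varbounds} again, divergence of the denominator in \eqref{eq:HSS} suffices for asymptotic normality, however large the numerator is.
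\end{remark}

The theorem follows from a second-order Poincar\'e inequality with no gradient term, proved in Section \ref{pf:main}.

\begin{proposition}\label{prop:poincare}
Let $F:\R^n\to\R$ have an $L$-Lipschitz gradient, and let $\sigma^2=\var F>0$. Then $\sqrt{\var\Gamma_F}\le\frac52L\sigma$. Consequently $\dtv\big((F-\E F)/\sigma,Z\big)\le5L/(2\sigma)$.
\end{proposition}

\subsection{The exact rate}
For a simple null the statistic is convex, and much more can be said.

\begin{theorem}\label{thm:skew}
The following hold for the statistic \eqref{eq:T} and every $\mu\in\R^n$.
\begin{enumerate}
\item $\dtv(W_\mu,Z)\le4\gamma_\mu$.
\item $2\tr(\bar J_\mu^3)\le\sigma_\mu^3\gamma_\mu\le6\sigma_\mu^2$.
\item For each $s>0$ there is $c_s>0$, depending only on $s$, such that $\sigma_\mu\ge s$ implies
\[
\dk(W_\mu,Z)\ge\frac{c_s\,\gamma_\mu}{\log^3\big(20/(\sigma_\mu\gamma_\mu)\big)} .
\]
\end{enumerate}
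Consequently, along any sequence of problems with $\liminf\sigma_\mu>0$,
\[
W_\mu\to Z\text{ in law}\iff\gamma_\mu\to0\iff\dtv(W_\mu,Z)\to0 .
\]
\end{theorem}

Since $T\ge0$, the variable $W_\mu$ is never exactly normal, so (1) forces $\gamma_\mu>0$. By (2), the logarithm in (3) exceeds $1$. We do not know the best power of this logarithm. Part (1) is a special case of the following third moment theorem.

\begin{proposition}\label{prop:third}
Let $F:\R^n\to\R$ be convex, nonconstant and of polynomial growth, and let $W=(F-\E F)/\sqrt{\var F}$. Then $\dtv(W,Z)\le4\,\E W^3$.
\end{proposition}

To use these results one needs lower bounds on $\bar J_{\mu_0}$. In \cite{HSS} such bounds come from explicit formulas for the estimator. The next result obtains them from a cube inscribed in $K$, the configuration familiar from Assouad's lemma.

\begin{proposition}\label{prop:cube}
Let $e_1,\dots,e_d$ be orthonormal, and suppose that $\mu_0+\sum_ja_je_j\in K$ whenever $\max_j|a_j|\le\rho$. If $\rho d\ge3m_{\mu_0}$, then
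\[
d/8\le\sigma_{\mu_0}^2\le4m_{\mu_0},\qquad \dtv(W_{\mu_0},Z)\le15/\sqrt d .
\]
If in addition $m_{\mu_0}\le Ad$, then $\dk(W_{\mu_0},Z)\ge c_A/\sqrt d$, where $c_A>0$ depends only on $A$.
\end{proposition}

\subsection{Power characterization}
Applying \eqref{eq:nonunif} at the endpoints of the acceptance region gives the following.

\begin{corollary}\label{cor:power}
Let $\mathcal I\subset\R$ be an interval, and let $\Psi=\mathbf 1\{T(Y)\notin\mathcal I\}$. For every $\mu\in\R^n$,
\[
\big|\E_\mu\Psi-\Prob(m_\mu+\sigma_\mu Z\notin\mathcal I)\big|\le\frac{C}{\sigma_\mu+\dist(m_\mu,\partial\mathcal I)} .
\]
\end{corollary}

The error vanishes as soon as $\sigma_\mu$ diverges or $m_\mu$ moves away from the critical values. The power formula of \cite[Theorem 3.2]{HSS} uses $\sigma_{\mu_0}$ in place of $\sigma_\mu$, and \cite[Example 4.4]{HSS} gives an alternative in the orthant for which it fails. There $\sigma_\mu\asymp\sqrt n$, so Corollary \ref{cor:power} gives the power with error $O(n^{-1/2})$.

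\section{Examples}\label{sec:ex}

\subsection{Testing in product sets}
These examples separate the roles of risk, variance and skewness.

\begin{proposition}\label{prop:products}
With $\mu_0=0$, each of the following occurs along some sequence of sets $K$.
\begin{enumerate}
\item $\sigma_0\to\infty$ and $\sqrt R/\sigma_0^2\to\infty$. Thus \eqref{eq:intro1} gives the central limit theorem, while $\mathcal B\to\infty$.
\item $R\to\infty$, but $W_0\to(Z^2-1)/\sqrt2$ in law.
\item $\sigma_0\asymp1$ and $\gamma_0\asymp n^{-1/2}$. Thus Theorem \ref{thm:skew} gives the rate $n^{-1/2}$, while $\mathcal B$ stays away from zero.
\end{enumerate}
\end{proposition}

\subsection{Testing in convex cones}
For a closed convex cone $K$, let $\delta_K=\E\|\Pi_K(\xi)\|^2$. The upper bound of order $\delta_K^{-1/2}$ from \cite{GNP} is attained by every cone.

\begin{theorem}\label{thm:cone}
Let $K\ne\{0\}$ be a closed convex cone and $\mu_0=0$. Then $3\le\sigma_0\gamma_0\le6$. If $\delta_K\ge1$, then
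\[
c\,\delta_K^{-1/2}\le\dk(W_0,Z)\le\dtv(W_0,Z)\le C\delta_K^{-1/2}.
\]
\end{theorem}

\subsection{Testing in $k$-monotone regression}
Fix an integer $k\ge0$. Let $(D\nu)_i=\nu_{i+1}-\nu_i$ and $K=\{\nu\in\R^n:D^{k+1}\nu\ge0\}$. The cases $k=0$ and $k=1$ are isotonic and convex regression. Put $N=n^{1/(2k+3)}$.

\begin{theorem}\label{thm:kmono}
Suppose that, for a fixed $\Lambda\ge1$ and all $i$,
\begin{equation}\label{eq:regular}
\Lambda^{-1}\le n^{k+1}(D^{k+1}\mu_0)_i\le\Lambda .
\end{equation}
\begin{enumerate}
\item There are constants $c,C,n_0$, depending only on $(k,\Lambda)$, such that for $n\ge n_0$ we have $cN\le\sigma_{\mu_0}^2\le CN$ and
\[
c\,n^{-1/(4k+6)}\le\dk(W_{\mu_0},Z)\le\dtv(W_{\mu_0},Z)\le C\,n^{-1/(4k+6)} .
\]
\item Let $\Psi=\mathbf 1\{(T(Y)-m_{\mu_0})/\sigma_{\mu_0}\notin\mathcal A\}$, where $\mathcal A$ is $(-\infty,z]$ or $[-z,z]$ for a fixed $z>0$. Let $\mu\in K$, and suppose that $t_n=n^{k+1}\|D^{k+1}(\mu-\mu_0)\|_\infty$ satisfies $t_nN=o(\|\mu-\mu_0\|^2+\sqrt N)$. Then
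\[
\E_\mu\Psi=\Prob\Big(Z+\frac{\|\mu-\mu_0\|^2}{\sigma_{\mu_0}}\notin\mathcal A\Big)+o(1).
\]
In particular, $\E_\mu\Psi\to1$ if and only if $\|\mu-\mu_0\|\gg n^{1/(8k+12)}$.
\end{enumerate}
\end{theorem}

The condition on $t_n$ holds for all alternatives in $K$ of the form $\mu_i=(\mu_0)_i+\rho_nh(i/n)$, with a fixed nonzero $h\in C^{k+1}[0,1]$. Indeed, in that case $t_nN\lesssim n^{-1/2}N\|\mu-\mu_0\|\le\|\mu-\mu_0\|$. For $k=0$, the upper bound in (1) and the threshold $n^{1/12}$ are those of \cite[Theorem 4.7]{HSS}.

\section{Proofs of results in Section \ref{sec:theory}}\label{sec:pf1}

\subsection{Proofs of Proposition \ref{prop:poincare} and Theorem \ref{thm:main}}\label{pf:main}

The usual argument bounds $\var\Gamma_F$ by $\E\|\nabla\Gamma_F\|^2$, and $\nabla\Gamma_F$ contains the factor $\nabla F$. We argue by duality instead, and integrate this factor by parts.

Let $H=\nabla^2F$, which is defined a.e.\ and symmetric, with $\|H\|\le L$. The Jacobian of $U=U_F$ is the symmetric matrix
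\[
M=\int_0^1s\,Q_sH\dd s,\qquad\|M\|\le L/2 .
\]
Fix $w\in\R^n$. For $s<1$, the Jacobian of $x\mapsto Q_sH(x)w$ equals
\[
\frac{s}{\sqrt{1-s^2}}\,\E\big[H\big(sx+\sqrt{1-s^2}\,\xi\big)w\,\xi^\top\big].
\]
The coordinates of $\xi$ are orthonormal in $L^2$. By Bessel's inequality, applied row by row, the expectation has Frobenius norm at most $L\|w\|$. Hence $M$ is $C^1$, and for all $x$ and $w$,
\begin{equation}\label{eq:third-der}
\|J_{Mw}(x)\|_F\le L\|w\|\int_0^1\frac{s^2}{\sqrt{1-s^2}}\dd s=\frac\pi4L\|w\| .
\end{equation}

Let $G$ be a polynomial with $\var G=1$, and put $X=U_G$. By \eqref{eq:iso}, $\|X\|_{1,2}=1$ and $\E\|U\|^2\le\sigma^2$. Since $\nabla\Gamma_F=HU+M\nabla F$, identity \eqref{eq:cov} gives
\[
\cov(G,\Gamma_F)=\E\ip{X}{HU}+\E\ip{MX}{\nabla F}.
\]
The first term is at most $L\sigma$ in absolute value. By \eqref{eq:ibp}, the second equals $\cov(F,\partial^*(MX))$, and is at most $\sigma\|MX\|_{1,2}$ in absolute value. The product rule reads
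\[
J_{MX}(x)=M(x)J_X(x)+J_{Mw}(x)\big|_{w=X(x)} .
\]
So the triangle inequality and \eqref{eq:third-der} yield $\|MX\|_{1,2}\le L/2+\pi L/4$. Altogether,
\[
|\cov(G,\Gamma_F)|\le\Big(\frac32+\frac\pi4\Big)L\sigma\le\frac52L\sigma .
\]
Polynomials are dense in $L^2$ of the Gaussian measure, so $\sqrt{\var\Gamma_F}\le\frac52L\sigma$. Lemma \ref{lem:stein} completes the proof of the proposition.

For the theorem, take $F=T_{K_0,K}(\mu+\cdot)$ and $L=2$. Then
\begin{equation}\label{eq:tau}
\|\tau-1\|_{L^2}\le5/\sigma ,
\end{equation}
and both claims follow from Lemma \ref{lem:stein}.\qed

\subsection{Proof of Proposition \ref{prop:third}}

\emph{Step 1: a monotone Stein kernel.}
Ehrhard's inequality \cite{Ehr} states that for convex sets $A,A'\subset\R^n$ of positive measure and $\lambda\in[0,1]$,
\[
\Phi^{-1}\big(\Prob(\xi\in\lambda A+(1-\lambda)A')\big)\ge\lambda\Phi^{-1}\big(\Prob(\xi\in A)\big)+(1-\lambda)\Phi^{-1}\big(\Prob(\xi\in A')\big).
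\]
Applied to sublevel sets of $F$, it shows that the nondecreasing function $g(z)=\inf\{t:\Prob(W\le t)\ge\Phi(z)\}$ is convex. The variable $g(Z)$ has the law of $W$, so we may assume $W=g(Z)$. The function $g$ has polynomial growth, because $F$ does and $\|\xi\|$ has Gaussian tails. By convexity, so does its right derivative $g'$. Thus $g$ is admissible.

Apply Lemma \ref{lem:stein} to $g$, in dimension one. Since $g'$ is nonnegative and nondecreasing, so is $U_g=\int_0^1Q_sg'\dd s$. Hence $\tau=g'(Z)U_g(Z)$ is a nonnegative, nondecreasing function of $Z$. Put $\gamma=\E W^3$ and $a=\E|W|$. Taking $f(w)=w^2$ in \eqref{eq:kernel} gives $\gamma=2\E[\tau W]$.

\emph{Step 2: the skewness controls $\E|\tau-1|$.}
Let $\psi(p)=\E[W\mathbf 1\{Z>\Phi^{-1}(1-p)\}]$ for $p\in[0,1]$. This function is concave, since $g$ is nondecreasing. It vanishes at $0$ and $1$, and its maximum is $\E W_+=a/2$. Therefore $\psi(p)\ge\frac a2p(1-p)$.

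Let $p_u=\Prob(\tau>u)$. Up to a null set, $\{\tau>u\}=\{Z>\Phi^{-1}(1-p_u)\}$. Using $\tau=\int_0^\infty\mathbf 1\{\tau>u\}\dd u$ and $\E\tau=1$, we get
\begin{equation}\label{eq:monot}
\frac\gamma2=\int_0^\infty\psi(p_u)\dd u\ge\frac a4\int_0^\infty\E\big|\mathbf 1\{\tau>u\}-p_u\big|\dd u\ge\frac a4\,\E|\tau-1| .
\end{equation}
In particular $\gamma\ge0$.

\emph{Step 3: a lower bound for $a$.}
Write $w_-=\max(-w,0)$. Taking $f(w)=-w_-^2$ in \eqref{eq:kernel} gives $\E W_-^3=2\E[\tau W_-]$. As functions of $Z$, $\tau$ is nondecreasing and $W_-$ is nonincreasing. By Chebyshev's association inequality, $\E W_-^3\le2\E W_-=a$. Hence
\[
1=(\E W^2)^2\le\E|W|\;\E|W|^3=a\,(\gamma+2\E W_-^3)\le a(\gamma+2a).
\]
If $\gamma\le1$, this forces $a\ge1/2$. Then \eqref{eq:monot} gives $\E|\tau-1|\le4\gamma$, and Lemma \ref{lem:stein} concludes. If $\gamma>1$, the claim is trivial.\qed

\subsection{Proof of Theorem \ref{thm:skew}}

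Let $F=T(\mu+\cdot)$, and drop the subscript $\mu$. Realize $\xi=B_1$ for a standard Brownian motion $B$ in $\R^n$ with filtration $(\mathcal F_t)$. Put
\[
H=\nabla^2F(\xi),\qquad H_t=\E[H\mid\mathcal F_t],\qquad v_t=\E[\nabla F(\xi)\mid\mathcal F_t],\qquad V=\int_0^1v_t\dd t .
\]
Thus $0\preceq H\preceq2I$ and $\bar H:=\E H=2\bar J$. Also $v_t=v(t,B_t)$, where the map $v(t,x)=\E\nabla F(x+\sqrt{1-t}\,\xi)$ is $2$-Lipschitz in $x$ and has Jacobian $H_t$ at $x=B_t$.

The Clark--Ocone formula states that, for admissible $G$,
\[
G(B_t)=\E G(B_t)+\int_0^t\ip{\E[\nabla G(B_t)\mid\mathcal F_s]}{\mathrm dB_s}.
\]
So $S_t=\int_0^t\ip{v_s}{\mathrm dB_s}$ satisfies $S_1=F(\xi)-m$, and $\sigma^2=\int_0^1\E\|v_t\|^2\dd t$.

The following identity can be viewed as the second-order term, at the origin, of the stochastic control representation used in \cite{Chen}. We prove it directly.

\begin{lemma}\label{lem:kappa}
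We have $\sigma^3\gamma=3\,\E\ip{V}{HV}$.
\end{lemma}

\begin{proof}
By It\^o's formula, $\E S_1^3=3\int_0^1\E[S_t\|v_t\|^2]\dd t$. The gradient of $\|v(t,\cdot)\|^2$ at $B_t$ is $2H_tv_t$. The Clark--Ocone formula and It\^o's isometry give
\[
\E[S_t\|v_t\|^2]=2\int_0^t\E\ip{v_s}{H_tv_t}\dd s=2\int_0^t\E\ip{v_s}{Hv_t}\dd s ,
\]
where the last step uses that $v_s$ and $v_t$ are $\mathcal F_t$-measurable. Integrate over $t$ and use the symmetry of $H$.
\end{proof}

We also need a moment bound in terms of the variance. See \cite{Dung} for concentration inequalities obtained by a similar argument.

\begin{lemma}\label{lem:moments}
For $p\ge2$, we have $\|F-m\|_{L^p}\le\sqrt p\,\sigma+2p$.
\end{lemma}

\begin{proof}
By It\^o's formula and H\"older's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\E|S_t|^p\le\frac{p(p-1)}2\|S_t\|_{L^p}^{p-2}\,\big\|\,\|v_t\|\,\big\|_{L^p}^2 .
\]
Integration gives Zakai's inequality $\|S_1\|_{L^p}^2\le(p-1)\int_0^1\|\,\|v_t\|\,\|_{L^p}^2\dd t$. The same argument shows that $\|G-\E G\|_{L^p}\le2\sqrt p$ for every $2$-Lipschitz $G$. The variable $\|v_t\|$ has the law of such a $G(\xi)$, so $\|\,\|v_t\|\,\|_{L^p}\le(\E\|v_t\|^2)^{1/2}+2\sqrt p$. The triangle inequality in $L^2(\mathrm dt)$ finishes the proof.
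\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
(1) This is Proposition \ref{prop:third}.

(2) Since $\E\|V\|^2\le\int_0^1\E\|v_t\|^2\dd t=\sigma^2$, Lemma \ref{lem:kappa} gives the upper bound.

For the lower bound, let $\beta=\int_0^1(B_t-tB_1)\dd t$. The Brownian bridge $B_t-tB_1$ is independent of $\xi$. Its cross-covariance with $\beta$ is $c_tI$, where $c_t=t(1-t)/2$, and $\beta$ has covariance $I/12$. Gaussian integration by parts, conditionally on $\xi$, gives
\[
\E\ip{v_t}{H\bar H\beta}=c_t\,\E\tr(H_tH\bar H)=c_t\,\E\tr(H_t^2\bar H)\ge c_t\tr(\bar H^3).
\]
The inequality holds because $\E H_t^2\succeq\bar H^2$ and $\bar H\succeq0$. Integrating over $t$, and using the independence of $\beta$ and $H$, we obtain
\[
\E\ip{V}{H\bar H\beta}\ge\tfrac1{12}\tr(\bar H^3)=\E\ip{\bar H\beta}{H\bar H\beta}.
\]
Cauchy--Schwarz for the positive semidefinite form $(u,u')\mapsto\E\ip{u}{Hu'}$ now yields $\E\ip V{HV}\ge\frac1{12}\tr(\bar H^3)$. By Lemma \ref{lem:kappa}, $\sigma^3\gamma\ge\frac14\tr(\bar H^3)=2\tr(\bar J^3)$.

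(3) Let $A\ge1$. Write $w^2-A^2=f_1(w)+f_2(w)$, where $f_1=\min(w^2-A^2,0)$ and $f_2=\max(w^2-A^2,0)$. Since $\E W=0$,
\[
\gamma=\E[Wf_1(W)-f_1'(W)]+\E[Wf_2(W)-f_2'(W)].
\]
The function $wf_1(w)-f_1'(w)=(w^3-(A^2+2)w)\mathbf 1\{|w|\le A\}$ is odd, and its total variation is at most $10A^3$. So the first term is at most $10A^3\dk(W,Z)$.

By \eqref{eq:kernel} and \eqref{eq:tau}, the second term is
\[
\E[(\tau-1)f_2'(W)]\le\frac{10}\sigma\,\big\|W\mathbf 1\{|W|>A\}\big\|_{L^2}.
\]
For $\sigma\ge s$, Lemma \ref{lem:moments} gives $\|W\|_{L^p}\le C_sp$ for all $p\ge2$. Hence $W$ has exponential tails, with constants depending only on $s$, and
\[
\gamma\le10A^3\dk(W,Z)+C_s\sigma^{-1}e^{-c_sA}.
\]
Take $A=C_s'\log(20/(\sigma\gamma))$. Since $\sigma\gamma\le6$, a large enough $C_s'$ makes $A\ge1$ and makes the last term at most $\gamma/2$. This proves (3).

Finally, $\gamma\to0$ implies convergence in total variation by (1), and hence in law. Convergence in law to $Z$ implies $\dk(W,Z)\to0$. By (3), this is impossible along a subsequence on which both $\sigma$ and $\gamma$ are bounded away from zero.
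\end{proof}

\subsection{Proof of Proposition \ref{prop:cube}}

We work under $\mu_0$ and drop the subscript. Let $r=Y-\hat\mu$, $r_j=\ip r{e_j}$ and $Z_j=\ip\xi{e_j}$. Then
\[
T(Y)=2\ip r{\hat\mu-\mu_0}+\|\hat\mu-\mu_0\|^2 .
\]
The projection inequality at $\nu=\mu_0+\rho\sum_j\sgn(r_j)e_j\in K$ gives
\[
0\le\rho\sum_j|r_j|\le\ip r{\hat\mu-\mu_0}.
\]
Taking expectations in these two displays shows that $R\le m$, and that $d^{-1}\sum_j\E|r_j|\le m/(2\rho d)\le1/6$.

Each $r_j$ is a $1$-Lipschitz function of $\xi$, so $\var r_j\le1$. The variable $Z_j-\sqrt{2/\pi}\,\sgn Z_j$ has mean zero and variance $1-2/\pi$. By integration by parts and Cauchy--Schwarz,
\[
1-\ip{e_j}{\bar Je_j}=\E[Z_jr_j]\le\sqrt{2/\pi}\;\E|r_j|+\sqrt{1-2/\pi}.
\]
Since $\frac16\sqrt{2/\pi}+\sqrt{1-2/\pi}<\frac34$, averaging over $j$ gives $d^{-1}\sum_j\ip{e_j}{\bar Je_j}\ge1/4$. As $\bar J\succeq0$, Jensen's inequality yields
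\[
\tr(\bar J^q)\ge\sum_j\ip{e_j}{\bar Je_j}^q\ge4^{-q}d,\qquad q=2,3 .
\]
By \eqref{eq:varbounds}, $d/8\le\sigma^2\le4m$, and Theorem \ref{thm:main} gives the bound on $\dtv$. By Theorem \ref{thm:skew}(2), $\sigma^3\gamma\ge d/32$. If $m\le Ad$, then $\sigma\gamma\ge1/(128A)$ and $\sigma\le2\sqrt{Ad}$. Now apply Theorem \ref{thm:skew}(3) with $s=8^{-1/2}$.\qed

\section{Proofs of results in Section \ref{sec:ex}}\label{sec:pf2}

\subsection{Proof of Proposition \ref{prop:products}}

Let $P$ be the $\ell_1$ ball of radius $\epsilon$ in $\R^d$, $d\ge2$. By \eqref{eq:T}, its statistic differs from $2\epsilon\|\xi\|_\infty$ by at most $\epsilon^2$. The projection $\Pi_P(\xi)$ is a vertex whenever the two largest values of $|\xi_i|$ differ by at least $\epsilon$. So, as $\epsilon\to0$, the variance $s^2$ of the statistic and the risk $R_P$ satisfy
\[
s^2/\epsilon^2\to4\var\|\xi\|_\infty,\qquad R_P/\epsilon^2\to1 .
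\]
It is classical that $\var\|\xi\|_\infty\to0$ as $d\to\infty$; see \cite{Cha14}. Hence for every $\lambda\ge1$ we can choose $d$, and then $\epsilon$, so that $s^2\le1/\lambda$ and $R_P\ge\lambda^3s^2$. For the product $P^q$, the statistic is a sum of $q$ independent copies, so both variance and risk are multiplied by $q$. We let $\lambda\to\infty$.

(1) Take $K=P^q$ with $qs^2\in[\lambda,2\lambda]$. Then $\sigma_0\to\infty$ and $\sqrt R/\sigma_0^2\ge\lambda/\sqrt2$. The claim on $\mathcal B$ follows from \eqref{eq:compare}.

(2) Take $K=P^q\times\R$ with $qs^2\in[1/\lambda,2/\lambda]$. Then $R\ge\lambda^2$. The statistic is $\xi_n^2$ plus an independent variable of variance at most $2/\lambda$.

(3) Take $K=[-\epsilon,\epsilon]^n$ with $\epsilon=n^{-1/2}$. The statistic is a sum of $n$ i.i.d.\ terms, each within $\epsilon^2$ of $2\epsilon|\xi_i|$. Since $|Z|$ has positive skewness, $\sigma_0\asymp1$ and $\gamma_0\asymp n^{-1/2}$. Use \eqref{eq:compare} again.\qed

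\subsection{Proof of Theorem \ref{thm:cone}}

Here $F=\|\Pi_K(\cdot)\|^2$ is positively homogeneous of degree two. In the notation of Lemma \ref{lem:kappa}, Euler's identity gives $H\xi=\nabla F(\xi)$ and $\ip\xi{H\xi}=2F(\xi)$ almost surely. Therefore
\[
\E\ip V{H\xi}=\int_0^1\E\|v_t\|^2\dd t=\sigma_0^2,\qquad\E\ip\xi{H\xi}=2\delta_K .
\]
By Cauchy--Schwarz and Lemma \ref{lem:kappa}, $\sigma_0^3\gamma_0\ge3\sigma_0^4/(2\delta_K)$. For cones, $2\delta_K\le\sigma_0^2\le4\delta_K$ \cite[Lemma 2.4]{HSS}. So $\sigma_0\gamma_0\ge3$, and the remaining claims follow from Theorem \ref{thm:skew}.\qed

\subsection{Proof of Theorem \ref{thm:kmono}}

Throughout, constants depend only on $(k,\Lambda)$, and $n$ is large. We first bound $m_{\mu_0}$. The order $N$ is that of the known risk bounds for $k=0,1$ \cite{Zha,Cha16}.

\begin{lemma}\label{lem:mean}
Under \eqref{eq:regular}, $m_{\mu_0}\le CN$.
\end{lemma}

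\begin{proof}
Let $\ell=\lfloor n/N\rfloor$. Split $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_q$, each of length $\ell$ except the last, whose length lies in $[\ell,2\ell)$. Then $q\le2N$. Put $\tilde I_j=I_{j-1}\cup I_j\cup I_{j+1}$ for $1<j<q$, and $\tilde I_j=I_j$ for $j\in\{1,q\}$. Define
\[
X_j=\sup\Big\{\sum_{i\in I_j}\xi_i\theta_i:\ \theta\in\R^{\tilde I_j},\ D^{k+1}\theta\ge0,\ \|\theta\|\le1\Big\}.
\]
For $j\in\{1,q\}$, $\E X_j^2$ is the statistical dimension of a $k$-monotone cone in dimension at most $n$. It is at most $C\log(en)$ by \cite[proof of Theorem 4.12]{HSS}.

We claim that $\E X_j^2\le C$ for $1<j<q$. Fix a feasible $\theta$, an index $i\in I_j$, and an integer $1\le h\le\ell/(k+1)$. A difference of order $k+1$ with step $h$ is a nonnegative combination of such differences with step $1$. Hence
\[
\sum_{r=0}^{k+1}(-1)^{k+1-r}\binom{k+1}r\theta_{a+rh}\ge0\qquad\text{for }a=i-(k+1)h\text{ and for }a=i-kh .
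\]
The coefficient of $\theta_i$ is $1$ in the first case and $-(k+1)$ in the second. So $|\theta_i|\le2^{k+1}\max_{1\le|r|\le k+1}|\theta_{i+rh}|$. Squaring and averaging over $h$ gives $|\theta_i|\le C\ell^{-1/2}$ on $I_j$.

A sequence has at most one more sign change than its difference sequence. Thus $D\theta$ has at most $k$ sign changes, and $\theta$ has at most $k+1$ monotone pieces. Its total variation on $I_j$ is therefore at most $C\ell^{-1/2}$. By summation by parts, $X_j$ is at most $C\ell^{-1/2}$ times the largest absolute partial sum of $(\xi_i)_{i\in I_j}$. Doob's inequality proves the claim.

Next, let $p_j$ be the polynomial of degree at most $k$ that agrees with $\mu_0$ at the first $k+1$ points of $\tilde I_j$. Let $b_j$ be the restriction of $\mu_0-p_j$ to $\tilde I_j$. Summing \eqref{eq:regular} $k+1$ times gives $\|b_j\|_\infty\le\Lambda(4\ell/n)^{k+1}$. Hence $\|b_j\|^2\le Cn/N^{2k+3}=C$.

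For $\nu\in K$, let $u_j$ be the restriction of $\nu-\mu_0$ to $\tilde I_j$. Then $D^{k+1}(u_j+b_j)\ge0$, so
\[
\sum_{i\in I_j}\xi_i(\nu-\mu_0)_i\le X_j(\|u_j\|+\|b_j\|)-\zeta_j,\qquad\zeta_j=\sum_{i\in I_j}\xi_i(b_j)_i .
\]
Each index lies in at most three of the $\tilde I_j$, so $\|\nu-\mu_0\|^2\ge\frac13\sum_j\|u_j\|^2$. By \eqref{eq:T},
\[
T(\mu_0+\xi)\le\sum_{j}\sup_{x\ge0}\Big\{2X_j(x+\|b_j\|)-\frac{x^2}3-2\zeta_j\Big\}\le\sum_j\big(4X_j^2+\|b_j\|^2-2\zeta_j\big).
\]
Since $\E\zeta_j=0$, we conclude that $m_{\mu_0}\le C(N+\log n)\le CN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kmono}]
(1) Fix a nonzero smooth function $\phi$ supported in $(0,1)$, with $\|\phi^{(k+1)}\|_\infty\le1/\Lambda$. For $\epsilon\in(0,1)$, let $d=\lfloor\epsilon N\rfloor$ and $w=\lfloor n/d\rfloor$. Define
\[
\phi_j(i)=(w/n)^{k+1}\phi(i/w-j+1),\qquad1\le j\le d,\quad1\le i\le n .
\]
These vectors have disjoint supports and a common norm $\rho$. If $\max_j|a_j|\le1$, then $\sum_ja_j\phi_j$ is the restriction to the integers of a smooth function whose derivative of order $k+1$ is bounded by $\Lambda^{-1}n^{-(k+1)}$. Its differences of order $k+1$ obey the same bound. So $\mu_0+\sum_ja_j\phi_j\in K$ by \eqref{eq:regular}.

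For large $n$ we have $\rho\ge c\sqrt w\,(w/n)^{k+1}$, with $c$ independent of $\epsilon$. Since $\sqrt n=N^{k+3/2}$,
\[
\rho d\ge c\sqrt n\,d^{-k-1/2}\ge c\,\epsilon^{-k-1/2}N .
\]
By Lemma \ref{lem:mean}, we can fix $\epsilon=\epsilon(k,\Lambda)$ so small that $\rho d\ge3m_{\mu_0}$. Then $d\asymp N$ and $m_{\mu_0}\le Cd$. Proposition \ref{prop:cube} with $e_j=\phi_j/\rho$ gives all the claims, since $N^{-1/2}=n^{-1/(4k+6)}$.

(2) Let $G(\nu)=n-\E\dist^2(\nu+\xi,K)$. This function is concave, it is nonnegative on $K$, and $m_\nu=\|\nu-\mu_0\|^2+G(\nu)$.

Take any $s>\Lambda t_n$, and put $h=(\mu-\mu_0)/s$. By \eqref{eq:regular}, $\mu_0\pm h\in K$. Since $\mu_0=\frac1{1+s}\mu+\frac s{1+s}(\mu_0-h)$, concavity gives $G(\mu)\le(1+s)G(\mu_0)$. Also $G(\mu)\ge(1-s)G(\mu_0)$. For $s\le1$ this follows from $\mu=(1-s)\mu_0+s(\mu_0+h)$, and for $s>1$ it follows from $G(\mu)\ge0$. Letting $s\downarrow\Lambda t_n$, we obtain
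\[
\big|m_\mu-m_{\mu_0}-\|\mu-\mu_0\|^2\big|\le\Lambda t_nm_{\mu_0}\le Ct_nN .
\]
As observed in \cite[Proposition 5.3]{HSS}, $T(\mu+\xi)-T(\mu_0+\xi)$ is a $2\|\mu-\mu_0\|$-Lipschitz function of $\xi$. Its standard deviation is therefore at most
\[
2\|\mu-\mu_0\|\le N^{-1/4}\big(\|\mu-\mu_0\|^2+\sqrt N\big).
\]
Put $\omega_n=\|\mu-\mu_0\|^2/\sigma_{\mu_0}$. Since $\sigma_{\mu_0}\asymp\sqrt N$, the last two displays and the assumption on $t_n$ give
\[
\frac{T(\mu+\xi)-m_{\mu_0}}{\sigma_{\mu_0}}=W_{\mu_0}+\omega_n+o_{\mathbf P}(1+\omega_n).
\]
The power formula follows from (1) and Slutsky's lemma, applied along subsequences on which $\omega_n$ converges in $[0,\infty]$. The power tends to one exactly when $\omega_n\to\infty$, that is, when $\|\mu-\mu_0\|\gg N^{1/4}=n^{1/(8k+12)}$.
\end{proof}

\begin{thebibliography}{NPR09}

\bibitem[BZ21]{BZ} P.~C. Bellec and C.-H. Zhang, \emph{Second-order Stein: SURE for SURE and other applications in high-dimensional inference}, Ann. Statist. \textbf{49} (2021).

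\bibitem[Cha09]{Cha09} Sourav Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009).

\bibitem[Cha14]{Cha14} Sourav Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.

\bibitem[Cha16]{Cha16} Sabyasachi Chatterjee, \emph{An improved global risk bound in concave regression}, Electron. J. Stat. \textbf{10} (2016).

\bibitem[Che23]{Chen} W.-K. Chen, \emph{A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses}, arXiv:2311.08351.

\bibitem[Dun23]{Dung} N.~T. Dung, \emph{Some new concentration inequalities for the It\^o stochastic integral}, arXiv:2310.18699.

\bibitem[Ehr83]{Ehr} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. \textbf{53} (1983).

\bibitem[FMP25]{FMP} M.~Fern\'andez-Unzueta, J.~Melbourne and G.~Palafox-Castillo, \emph{On convex functions of Gaussian variables}, arXiv:2510.06676.

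\bibitem[GNP17]{GNP} L.~Goldstein, I.~Nourdin and G.~Peccati, \emph{Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula}, Ann. Appl. Probab. \textbf{27} (2017).

\bibitem[HSS22]{HSS} Q.~Han, B.~Sen and Y.~Shen, \emph{High dimensional asymptotics of likelihood ratio tests in the Gaussian sequence model under convex constraints}, Ann. Statist. \textbf{50} (2022). Numbering follows arXiv:2010.03145.

\bibitem[Kab26]{Kab} Z.~Kabluchko, \emph{Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones}, arXiv:2611.39126.

\bibitem[NV16]{NV} L.~Neufcourt and F.~Viens, \emph{A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences}, arXiv:1603.00365.

\bibitem[NP12]{NP12} I.~Nourdin and G.~Peccati, \emph{Normal approximations with Malliavin calculus}, Cambridge University Press, 2012.

\bibitem[NP15]{NP15} I.~Nourdin and G.~Peccati, \emph{The optimal fourth moment theorem}, Proc. Amer. Math. Soc. \textbf{143} (2015).

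\bibitem[NPR09]{NPR} I.~Nourdin, G.~Peccati and G.~Reinert, \emph{Second order Poincar\'e inequalities and CLTs on Wiener space}, J. Funct. Anal. \textbf{257} (2009).

\bibitem[PV18]{PV} G.~Paouris and P.~Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Ann. Probab. \textbf{46} (2018).

\bibitem[Ste81]{Ste} C.~Stein, \emph{Estimation of the mean of a multivariate normal distribution}, Ann. Statist. \textbf{9} (1981).

\bibitem[Val19]{Val} P.~Valettas, \emph{On the tightness of Gaussian concentration for convex functions}, J. Anal. Math. \textbf{139} (2019).

\bibitem[Vid20]{Vid} A.~Vidotto, \emph{An improved second-order Poincar\'e inequality for functionals of Gaussian fields}, J. Theoret. Probab. \textbf{33} (2020).

\bibitem[vZ64]{vZ} W.~R. van Zwet, \emph{Convex transformations of random variables}, Mathematisch Centrum, Amsterdam, 1964.

\bibitem[Zha02]{Zha} C.-H. Zhang, \emph{Risk bounds in isotonic regression}, Ann. Statist. \textbf{30} (2002).

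\end{thebibliography}

\end{document}
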